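# The critical periodicity of a hydrophilic hydrophobic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical periodicity for the ground states of the lattice chain of Orlandini and Garel, whose $N$ monomers form alternating hydrophobic and hydrophilic blocks of length $p$. For even $p$ and in every dimension $d\ge2$, the hydrophobic monomers form a single, asymptotically cubic core if and only if $p$ is asymptotically at least $p_c=(N/2)^{1/d}$. For $d=3$ this proves the predicted exponent and supplies the prefactor. For $d=2$ it refutes the prediction $p_c\sim N$: every ground state has exactly one hydrophobic cluster as soon as the even integer $p$ is at least $3\sqrt{2N}+12$. For even $p$ with $1\ll p\ll p_c$, the surface energy is asymptotic to $2N/p$. For odd $p$, a sublattice effect prevents the energy from reaching that of the cube unless $p\gg p_c$. The proofs combine isoperimetric bounds with explicit foldings.

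## I. Introduction

Simple models of protein folding attribute the compact native state to the tendency of hydrophobic residues to hide from water [1]. Since these residues are tied to hydrophilic ones, it is not clear when they can gather in one core. In the model of Garel, Leibler and Orland [2], each monomer carries a charge $\lambda_i$, and eliminating the solvent leaves a pair interaction $\lambda_i+\lambda_j$.

Orlandini and Garel [3] studied the periodic version. A configuration is a self avoiding walk $r_1,\dots,r_N$ in $\mathbb Z^d$, with $N=2np$. Each of the $n$ periods consists of $p$ hydrophobic monomers ($\lambda_i=-1$) followed by $p$ hydrophilic ones ($\lambda_i=+1$). The Hamiltonian is

$$\mathcal H=\sum_{i<j,\ |r_i-r_j|=1}(\lambda_i+\lambda_j).\tag{1}$$

Earlier work falls into three groups.

(i) Reference [3] argues that the ground state has a single core when $p$ exceeds a critical value $p_c(d,N)$. Comparing the number of loop ends with the surface of the core gives $p_c(3,N)\sim N^{1/3}$. In the plane, a screening argument gives $p_c(2,N)\sim N$. Simulations give $0.06<p_c(2,N)/N<0.08$, with at most 12 to 16 blocks per droplet.

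(ii) At positive temperature, related chains have been treated by scaling theory [4] and by simulations, which find strings of micelles, tubes and layers [5,6].

(iii) Rigorous results mostly concern Dill's HP model, whose hydrophilic monomers do not interact. They include hardness and approximation theorems [7] and optimal folds of special sequences [8,9]. We know of no rigorous result on $p_c$.

Let $H$ be the set of hydrophobic sites, and put

$$V=|H|=N/2,\qquad L=V^{1/d}.$$

A *cluster* is a connected component of $H$. A *contact* is a pair of adjacent, non-consecutive hydrophilic monomers. Let $K$ be the number of contacts, and let $\partial U$ be the set of lattice edges leaving a set $U$. There are $dV-|\partial H|/2$ edges inside $H$ and $n(p-1)+K$ edges between hydrophilic sites. Hence

$$\mathcal H=E-2dV+2n(p-1),\qquad E=|\partial H|+2K.\tag{2}$$

We call $E$ the *surface energy* and write $E_0$ for its minimum. A sequence of configurations has a *cubic core* if $|H\triangle Q|=o(V)$ for some lattice cubes $Q$. The constants $C,c>0$ depend only on $d$.

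**Theorem.** *Let $d\ge2$ and $p\ge3$. In limits, $N\to\infty$ and $p$ may depend on $N$.*

*(a) For all $n$ and $p$,*
$$\max(2dL^{d-1},\,4n-2)\le E_0\le C(L^{d-1}+n).$$

*(b) For even $p$, the following three statements are equivalent:*

- *$\liminf p/L\ge1$;*
- *$E_0\sim2dL^{d-1}$;*
- *the ground states have a cubic core.*

*When they hold, one cluster contains all but $o(V)$ of the hydrophobic monomers.*

*(c) If $d=2$, $p$ is even and $p\ge6L+12$, every ground state has exactly one cluster.*

*(d) If $p$ is even, $p\to\infty$ and $p/L\to0$, then $E_0\sim4n=2N/p$. For each $\epsilon>0$, only $o(V)$ monomers of a ground state lie in clusters of fewer than $(1-\epsilon)(dp/2)^d$ sites.*

*(e) For odd $p$, $E_0\sim2dL^{d-1}$ if and only if $p/L\to\infty$. In that case the ground states have a cubic core.*

For even blocks, the threshold for a cubic core is therefore

$$p_c(d,N)=(N/2)^{1/d}\,(1+o(1)).$$

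Section II presents the method and, as a first application, proves (a) and (c). Section III contains the main construction, which works down to $p\sim L$, and treats odd blocks. Section IV deals with $p<L$.

## II. The surface energy method

### A. Summary of the method

We bound $E$ from below by geometry and from above by explicit foldings. The reduction of folding to the surface of the core is familiar from the HP model [10].

We use two published facts, both stated in [12]. For every finite $U\subset\mathbb Z^d$,

$$|\partial U|\ge2d\,|U|^{1-1/d}.\tag{3}$$

Moreover, Ellis, Friedgut, Kindler and Yehudayoff [12] proved that if $|\partial U|\le(1+\delta)\,2d\,|U|^{1-1/d}$, then some cube $Q$ satisfies

$$|U\triangle Q|\le72\,d^{5/2}\sqrt\delta\,|U|.\tag{4}$$

Thus $E\sim2dL^{d-1}$ implies a cubic core. It also implies a giant cluster: if the largest cluster has $V_1$ sites, summing (3) over the clusters gives $E\ge2dV\,V_1^{-1/d}$.

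The next lemma makes precise the count of loop ends in [3].

**Lemma 1.** *If $U$ is a union of clusters, then $|\partial U|+K\ge4|U|/p-2$.*

*Proof.* Write an edge of $\partial U$ as $(h,h+e)$ with $h\in U$. For each of the $2(d-1)$ unit vectors $e'\perp e$, define its neighbour to be

- $(h,\,h+e')$, if $h+e'\notin U$;
- $(h+e',\,h+e'+e)$, if $h+e'\in U$ and $h+e'+e\notin U$;
- $(h+e'+e,\,h+e)$ otherwise.

This is the next edge along the contour of $U$ in the plane of $e$ and $e'$, so the relation is symmetric.

Call an edge of $\partial U$ a *junction* if it is a bond of the chain. The number of junctions is $J\ge2|U|/p-1$. A monomer belongs to at most one junction, so two junctions can be neighbours only in the second way. Their hydrophilic monomers then form a contact, because $p\ge3$, and this contact determines the pair. Counting the neighbours of junctions gives

$$2(d-1)J\le2(d-1)(|\partial U|-J)+2K.$$

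Hence $|\partial U|+K\ge2J$. ∎

With $U=H$, inequality (3) and Lemma 1 give the lower bound in (a).

### B. The single core in two dimensions

We prove (c). Let $a=2\lceil L/2\rceil$. Then $p\ge6a$, and $a\ge8$ because $p\le L^2$. Fill columns $0,1,2,\dots$ of height $a$, each from the bottom up, with $V$ sites in all. Cut this sequence into $n$ runs of $p$ sites. Each run contains at least five complete columns. Since $a$ and $p$ are even, it meets each double row $\{2y,2y+1\}$ in a rectangle of height 2.

Let $c_i$ be the first even-numbered complete column of run $i$. Draw a path up column $c_i$, down $c_i+1$, up $c_i+2$ and down $c_i+3$. In each double row, absorb the remaining sites of the run by replacing the vertical edge in column $c_i$, or $c_i+3$, with a horizontal hairpin. The resulting path covers the run, and it is the $i$-th hydrophobic block.

The distance $\Delta=c_{i+1}-c_i-3$ to the start of the next block is odd and lies between 3 and $p/a$. Join the two blocks by a U-shaped loop below the columns, with depth $D$ given by $2D+\Delta-1=p$. Let the last hydrophilic block go straight down. There are no contacts, so

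$$E_0\le2a+2\lceil V/a\rceil\le4L+\frac{2(a-L)^2}{a}+2\le4L+3.$$

Now suppose that a configuration has two or more clusters. Each has at least $p$ sites, so $p\le V/2$. By (3) and concavity,

$$E\ge4\sqrt p+4\sqrt{V-p}\ge4L+4(2-\sqrt2)\sqrt p>4L+3.$$

Such a configuration is not a ground state, which proves (c).

The screening argument of [3] fails here because the loops of a ground state can be long and narrow.

### C. A folding for every $p$

A *flip* replaces two opposite edges of a unit square by the other two. We use the standard device of merging cycles by flips along a spanning tree (see for instance [13]). A *cubelet* is a set $2v+\{0,1\}^d$ with $v\in\mathbb Z^d$.

**Lemma 2.** *A connected union of cubelets has a Hamiltonian cycle through any one prescribed edge in an exposed facet of a cubelet.*

*Proof.* Take a Hamiltonian cycle of $\{0,1\}^d$. At each vertex, at most one of its two edges leaves a given facet. Each facet therefore contains at least $2^{d-2}\ge d-1$ edges of the cycle. Since each edge lies in $d-1$ facets, Hall's theorem assigns distinct edges of the cycle to the $2d$ facets. After a symmetry of the cube, the prescribed edge is the one assigned to its facet.

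Copy this cycle to the other cubelets by reflections in the walls between them. The edges assigned to the two sides of a wall then face each other. Flipping these pairs along a spanning tree gives the required cycle. ∎

**Lemma 3.** *For all $n$ and $p$ there is a configuration with $E\le C(L^{d-1}+n)$ which lies in $\{x_1\ge0\}$ and starts on $\{x_1=0\}$. If $p/L\to\infty$, it has $E\sim2dL^{d-1}$.*

*Proof.* Let $q=\lfloor(p-3)/2^d\rfloor$. If $q<20$, a straight chain will do. Otherwise put

$$A=\min\big(\lceil(nq)^{1/d}\rceil,\ \lfloor q/20\rfloor\big),$$

and let $B$ be the least integer with $AB^{d-1}\ge nq$.

*The core.* Let $v_1=0,\ v_2=e_1,\dots$ be the back-and-forth (snake) ordering of $\{0,\dots,B-1\}^{d-1}$. Over each point $2v_j$, place a stack of $A$ cubelets in $x_d\ge0$. Number the cubelets upwards, stack by stack, and divide the first $nq$ of them into $n$ consecutive groups of $q$. Each group is connected and contains at least 19 complete stacks.

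The union of the groups meets each lattice line in an interval. Its boundary is therefore at most that of a box $(2B)^{d-1}\times2A$, which is $O(nq/A)=O(L^{d-1}+n)$. If $p/L\to\infty$, then $2A\sim2B\sim L$, and the boundary of the box is asymptotic to $2dL^{d-1}$.

*The chain.* In the hyperplane $x_d=-1$, let $\gamma$ be the path through the points $2v_j$ and the midpoints between consecutive ones. The sites on or directly below $\gamma$ induce a subgraph isomorphic to a strip of the square lattice.

Of the two edges of $\gamma$ between the first two complete stacks of a group, one lies under a single stack. Mark this edge. By Lemma 2 and one flip, splice the whole group into $\gamma$ there. Consecutive marked edges are between 39 and $2q+3$ steps apart.

Midway between them, we can lengthen $\gamma$ by any even amount with a downward hairpin whose arms are at distance 2. Since $2p-2^dq-1>2q+3$, we can arrange that group $i$ starts at monomer $2p(i-1)+2$ or $2p(i-1)+3$, as parity dictates. After the last marked edge the chain goes straight down.

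Each group, together with both ends of its marked edge, now lies in a hydrophobic block. Hence $K=0$. At most $2^d+2$ hydrophobic monomers per block lie outside the groups, and they add $O(n)$ to the boundary. Finally, $n=o(L^{d-1})$ when $p/L\to\infty$. ∎

This completes the proof of (a). It also settles the energy and the shape when $p/L\to\infty$, for either parity.

## III. The case $p\ge L$

When $p$ is comparable with $L$, the number of blocks is comparable with the surface, and we can afford only $o(1)$ defects per block. There is also a parity difficulty. Closely packed hydrophilic arms leave the surface at spacing 2, hence from one sublattice, but the two ends of an even block lie on opposite sublattices.

We therefore let the chain travel in bundles of $k$ parallel strands, which close into a spiral around the core. The construction is planar, and is then stacked in layers.

In Sections III A to III D, $p$ is even. We fix a number $\kappa>1$ and an even integer $w=2k\ge8$ with $(\kappa-1)w>3$. The symbols $O$ and $o$ may depend on $w$ and $\kappa$, but $C$ does not.

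### A. Bricks, staircases and ports

**Bricks.** A *brick* of length $b\ge w$ is a $w\times b$ rectangle of sites. It is a *cell* if $b=w$. A brick is the union of $k$ concentric cycles, and the $j$-th from the outside has $2(w+b)-8j+4$ sites.

A *window* is a straight piece of boundary of length $w$, with coordinate $u=1,\dots,w$ along it. On either side of it, let $I_j$ be the segment $j\le u\le w+1-j$ in the $j$-th row from the window. For any window on a brick, the $j$-th cycle contains $I_j$.

Suppose that a region is covered by $k$ disjoint paths, the $j$-th of which contains $I_j$, and that a new brick touches the region along this window. For each $j$, delete the edges and interior sites of the two segments $I_j$. Join their facing ends by straight segments across the window, at $u=j$ and $u=w+1-j$.

Every deleted site is used again exactly once, by path number $\min(u,w+1-u)$. Path $j$ keeps its endpoints, and the number of sites that it gains is

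$$[2(w+b)-8j+4]-2(w-2j)+4(j-1)=2b,\tag{5}$$

which does not depend on $j$. Windows on the other sides of the bricks are unaffected, so the operation can be repeated with one window per side.

**Staircases.** On $\{0,\dots,2m-1\}^2$, let

$$\psi(x,y)=\max\big(\lfloor|x-y+\tfrac12|/2\rfloor,\ x-m,\ y-m\big).$$

For $m=3$, with the origin at the lower left, its values are

```
2 2 2 2 2 2
1 1 1 1 1 2
1 0 0 0 1 2
0 0 0 0 1 2
0 0 0 1 1 2
0 0 1 1 2 2
```

For $0\le s<m$, the level set $\psi=s$ is a path of $4m$ sites. It starts at $(2s,0)$ and climbs by alternate right and up steps to $(m+s,m-s-1)$. It then goes up to $(m+s,m+s)$ and left to $(m-s-1,m+s)$. Finally it descends by alternate left and down steps to $(0,2s+1)$.

Its sites in the triangle $y\le x$ are $F_s(0),\dots,F_s(2m)$, where $F_s(t)$ has

$$x=\min(2s+\lceil t/2\rceil,\ m+s),\qquad x+y=2s+t.$$

It follows that, for $0\le t<2m$,

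$$F_{s+1}(t)=F_s(t+1)+(1,0)\quad\text{if $t$ is even or $t=2m-1$.}\tag{6}$$

**Ports.** A *port* of even length $b\ge2w+4$ is built on a horizontal $w\times b$ rectangle as follows.

1. In the right end square, draw either the $k$ staircase paths with $m=k$ or their transposes. These choices give two *versions* of the port.
2. Draw the mirror image in the left end square.
3. Join the two copies of path $s$ by a zigzag filling rows $2s,2s+1$ of the middle columns. This is possible because $b-2w$ is even.
4. Prolong each of the $2k$ lower ends by one step down and one step towards the middle. The new ends are the *terminals*.

This gives $k$ paths of $2b+4$ sites each. We give path $s$ the *rank* $j=k-s$. It contains $I_j$ for the window on top of either end square.

Each terminal of rank $j$ is separated from the nearer end of the port by $t$ columns. We call $t$ its *offset*. We have $t=2j$ in one version and $t=2j-1$ in the other. The two versions occupy the same sites, with four exceptions.

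By (5), attaching bricks to a port gives $k$ paths of exactly $p$ sites whenever the total length, port included, is

$$p'=p/2-2.$$

### B. The hydrophobic core

A *comb* is a set of $S\ell$ cells above a base $[0,Y)$, where $Y=2Sw$. Its cells are numbered so that

1. any run of more than $\ell$ consecutive cells is connected;
2. for $1\le\sigma\le S$, cell number $\sigma\ell$ touches the base within $[2(\sigma-1)w,\,2\sigma w)$.

We need two examples.

The *straight comb*, for even $\ell$, consists of $S$ double columns of height $\ell/2$ cells, each numbered row by row from the top. A final part of one double column and an initial part of the next touch if one is complete, or if together they have more than $\ell$ cells. This gives property 1, and property 2 is clear.

The *triangular comb* has $\ell=2S+1$. Its cells are indexed by $0\le y\le x<2S$, and its base is measured from the tall end. With $m=S$, number the cells in the reverse of the order

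$$F_0(0),\dots,F_0(2S),F_1(0),\dots$$

Property 2 holds because $F_s(0)=(2s,0)$. For property 1, suppose that the run contains $F_s(t)$ for $t\ge t_1$ and $F_{s+1}(t)$ for $t\le t_2$. If $t_1=0$ or $t_2=2S$, apply (6) with $t=0$ or $t=2S-1$. Otherwise the run consists of these two pieces, and its length forces $t_2\ge t_1$. Then apply (6) to the even one of $t_1-1$ and $t_1$.

From now on we assume that

$$p\to\infty,\qquad p/(2w\ell)\to\kappa,\qquad \liminf S/p>0.\tag{7}$$

We add under the base a *frame* of $R=\lceil p^{2/3}\rceil$ rows, each of thickness $w$.

**Lemma 4.** *The rows can be chosen to start at $0$ and end at $Y-O(p^{1/3})$, with the first ending at $Y$ and none beyond $Y+2$, so that the following holds. The last row consists of $G\le S$ ports. The comb and frame are covered by $kG$ disjoint paths of exactly $p$ sites, and each path joins two terminals of equal rank in one port.*

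*Proof.* Put $T=\lceil p^{1/2}\rceil$ and $\theta_r=\min(1,(r-1)/T)$ for $1\le r\le R$. Let

$$G=\lfloor(wS\ell+RY)/p'\rfloor,$$

so that $G\sim S/\kappa$. Define the real number $b$ by

$$wS\ell+\sum_{r=1}^R\big[(1-\theta_r)Y+\theta_rGb\big]=Gp'.\tag{8}$$

Then $0\le Y-Gb=O(p/R)=O(p^{1/3})$. Hence $b\to2\kappa w>2w+6$.

*The cells.* For $0\le g\le G$, put

$$c_g=\lfloor gS\ell/G\rfloor,\qquad a_g=2w\lfloor c_g/\ell\rfloor.$$

For large $p$,

$$c_g-c_{g-1}>\ell,\qquad a_g-a_{g-1}\ge2w,\qquad|a_g-gY/G|<2w.$$

*The rows.* We cut row $r$ at integers $x^r_0=0,x^r_1,\dots,x^r_G$. For the first rows and the last two, take

$$x^r_g=\lfloor(1-\theta_r)a_g+\theta_rgb\rfloor\quad(r\le T),\qquad x^{R-1}_g=x^R_g=2\lfloor gb/2\rfloor.$$

We choose the remaining $R-T-2$ cuts so that

$$wc_g+\sum_{r=1}^Rx^r_g=gp'.\tag{9}$$

Multiplying (8) by $g/G$ shows that their required sum is $(R-T-2)gb+O(T)$, uniformly in $g$. Since $T=o(R)$, they can be chosen with $|x^r_g-gb|<2$.

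All pieces between consecutive cuts have length at least $2w$. Those in the last row have even length at least $2w+4$. We make these into ports, and regard the other pieces as bricks.

Since $|a_g-gb|=O(p^{1/3})=o(T)$, corresponding cuts in consecutive rows differ by at most 4. The $g$-th pieces of consecutive rows therefore overlap by at least $2w-8\ge w$, and so share a window. The $g$-th brick of row $R-1$ covers the whole $g$-th port.

*The paths.* Start from port $g$ and attach the $g$-th brick of each row, from row $R-1$ to row 1. The last of these bricks occupies $[a_{g-1},a_g)$. With $\sigma=\lfloor c_g/\ell\rfloor$, property 2 shows that it lies directly under cell $\sigma\ell$, and $c_{g-1}<\sigma\ell\le c_g$.

Attach this cell. Then attach the other cells numbered from $c_{g-1}+1$ to $c_g$ along a spanning tree, which exists by property 1. By (9), the total length is $p'$. Each of the $k$ paths thus has $p$ sites. ∎

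We apply the lemma to two kinds of rectangle $\Omega$.

**The square.** The cells $-1\le x<2S$, $0\le y<2S$ split into two triangular combs. One is $\{y\le x\}$, based on the bottom side. The other is $\{y>x\}$, based on the left side. Reflecting in the top and right sides gives a rectangle of $(4S+2)\times4S$ cells tiled by eight combs, whose tall ends meet at the middles of the sides. We call it a square, since both sides are asymptotic to $2w\ell$.

**The strip.** Two straight combs placed back to back tile a $Y\times w\ell$ rectangle, with their bases on the two long sides. In this case we assume that $S/p\to\infty$.

We frame every comb. The frames do not overlap, and on each framed side the ports abut in one straight row.

### C. The hydrophilic loops

Let $Z\subset\mathbb Z^{d-2}$ be a cube, or a point if $d=2$. Put the framed rectangle in each layer $\mathbb Z^2\times\{z\}$, $z\in Z$. The paths of Lemma 4 are the hydrophobic blocks.

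Going counterclockwise around $\Omega$, call the first $k$ terminals of each port *entries* and the last $k$ *exits*. In each layer and on each side, choose the version for which the entries are odd sites of $\mathbb Z^d$. This is consistent along a side because ports have even length. The exits are then even sites, and adjacent layers use opposite versions.

**Loops between adjacent ports.** Draw the side at the bottom, with the border of the two ports between columns 0 and 1. Measure depth downwards from the row of terminals. Exits lie in columns $-t$ and entries in columns $1+t$, where $t$ is the offset.

Reserve disjoint horizontal bands, of height $O(1)$, for $t=w,w-1,\dots,1$, in order of increasing depth. For every $t$ from 1 to $w$, define a path $\pi_t$ as follows.

1. It starts at depth 1 and descends column $-t$.
2. In its own band it makes an odd number $m_t$ of horizontal steps between columns $-t$ and $-t-1$, at rows two apart.
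3. It descends column $-t-1$ to depth $D+t$.
4. It crosses to column $1+t$ and rises to depth 1.

This path has $2D+4t+1+m_t$ sites. The choice

$$D=p/2-2w-1,\qquad m_t=4(w-t)+1$$

makes that number equal to $p$.

The paths are disjoint and nested, because $\pi_{t+1}$ has vacated column $-t-1$ before $\pi_t$ enters it. No $\pi_t$ has a contact with itself. If $t'\ge t+2$, then $\pi_{t+1}$ separates $\pi_t$ from $\pi_{t'}$ in the half plane of positive depth, so these two have no adjacent sites.

In each layer we use only the $\pi_t$ whose $t$ has the parity of the offsets in that layer. They join exits to entries of equal rank. Adjacent layers use opposite parities, so their loops have disjoint projections.

Under a given port, the loops occupy only the first $w+1$ and the last $w+2$ columns. The port has length at least $2w+4$, so different families of loops are separated by an empty column. Thus these loops have no contacts at all.

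**Loops between sides.** It remains to join the last port of each framed side, again drawn at the bottom, to the first port of the next framed side. The exits send arms downwards as in steps 1 and 2, for the moment with $m_t=1$.

Let $X$ be the rightmost column containing hydrophobic sites. In the square, the entry of offset $t$ sends an arm rightwards to column $X+t$. In the strip, this arm first goes up $t$ steps and then rightwards to column $X+t$. In both cases it then descends. These arms are nested, and they avoid the other loops.

At all but one of these places, we join the exit arm of rank $j$ to the entry arm of rank $j$ by a horizontal segment at depth $D+j$. The value of $D$ is fixed below.

At the remaining place, we form the spiral. Let $u$ and $v$ be the planar points of column 0 at depths $D$ and $D+k+1$. Order the layers along a Hamiltonian path of $Z$. Call them alternately *outward* and *inward*, so that the last one is outward.

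- In an outward layer, join exit $j$ to entry $j+1$ at depth $D+j$, for $j<k$. Lead the arm of entry 1 to $u$, and that of exit $k$ to $v$.
- In an inward layer, join exit $j+1$ to entry $j$ at depth $D+j$, for $j<k$. Lead the arm of exit 1 to $u$, and that of entry $k$ to $v$.

The arms reach $u$ and $v$ by descending to the right depth and then moving horizontally. In each layer all these paths are disjoint.

Pass from an outward layer to the next layer by one step at $v$, and from an inward layer by one step at $u$. Omit the unused entry arm of the first layer. Let the unused exit arm of the last layer continue straight down until it has $p$ sites.

One tour around $\Omega$ preserves the rank, and the special place changes it by one. The result is therefore a single self avoiding path through all the hydrophobic blocks.

We now adjust the lengths. At a given place, every loop has $2D+\Lambda+O(1)$ sites, where $\Lambda$ is common to all of them. We have $\Lambda=o(p)$ for the square and $\Lambda\le p/2+o(p)$ for the strip. Choose $D$ so that all these lengths lie between $p-O(1)$ and $p$. Then $p/5\le D\le p/2$.

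Each loop connects an even exit to an odd entry, so it has an even number of sites. It also has exactly one exit arm. Increasing the $m_t$ of that arm by a bounded even number makes the length exactly $p$.

The long straight arms have no contacts with each other or with the loops between adjacent ports, by the same spacing and parity as before. In the square, the remaining parts of these loops have $o(p)$ sites per layer, and so produce $o(p)$ contacts. In the strip, the trivial bound of $O(p)$ contacts per layer suffices. In both cases,

$$K=o(|\partial\Omega|\,|Z|).$$

### D. The energy

A frame has thickness $Rw=o(p)$, and the ends of its consecutive rows differ by at most 4. It therefore increases the planar perimeter by $o(p)$, apart from the terminal rows of the ports.

Each port adds at most 4 to the planar perimeter, and at most 4 boundary edges between two adjacent layers. There are at most $C|\partial\Omega|/w$ ports per layer. Each layer has $(1+o(1))|\Omega|$ hydrophobic sites. We have thus folded a chain of $n'$ periods with

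$$n'p\sim|\Omega|\,|Z|,\qquad E\le\big(1+C/w+o(1)\big)\,|\partial(\Omega\times Z)|.\tag{10}$$

Its last monomer lies at depth $p-O(1)$, strictly below all the others. We can therefore append any number $m$ of further periods, folded by Lemma 3 in the half space beyond it. The extra cost is at most

$$C\big((mp)^{1-1/d}+m\big).\tag{11}$$

Now suppose that $p$ is even and $\liminf p/L\ge1$. By passing to subsequences, we may assume that $p/L\to\kappa_0\in[1,\infty]$. Lemma 3 covers $\kappa_0=\infty$.

For finite $\kappa_0$, fix a small $\epsilon>0$. Take for $\Omega$ a square, and for $Z$ a cube, with sides asymptotic to $(1-\epsilon)L$. Then (7) holds with $\kappa=\kappa_0/(1-\epsilon)>1$, and $n'\sim(1-\epsilon)^dn$. Since $n=O(L^{d-1})$, equations (10) and (11) give

$$\limsup\frac{E_0}{2dL^{d-1}}\le1+\frac Cw+C\sqrt\epsilon .$$

Let $w\to\infty$, and then $\epsilon\to0$. With (3), this gives $E_0\sim2dL^{d-1}$. By Section II A, the ground states have a cubic core and a giant cluster. The remaining implication in (b) is proved in Section IV A.

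### E. Odd blocks

Sublattice counting is a standard tool for the HP model [11], and here it proves (e). One direction is Lemma 3. For the other, let $p$ be odd and suppose that $E\sim2dL^{d-1}$.

Every hydrophobic block has an excess of one site on the same sublattice. Thus $H$ has a sublattice imbalance of exactly $n$. We show that this imbalance is $o(L^{d-1})$, which means that $p/L\to\infty$.

By (4), $|H\triangle Q|=o(V)$ for a cube $Q$. Fix a small $\eta>0$. For each facet of $Q$ and each lattice line crossing it, consider the segment of the line within distance $\eta L$ of the facet.

If such a segment contains no edge of $\partial H$, it contains at least $\eta L-1$ sites of $H\triangle Q$. This happens for only $o(L^{d-1})$ segments. Select one edge of $\partial H$ in each of the others. We select $(2d-o(1))L^{d-1}$ distinct edges, so only $o(L^{d-1})$ edges of $\partial H$ are left unselected.

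Partition $\mathbb Z^d$ into $2\times2$ squares parallel to the plane of $e_1$ and $e_2$. A square in which $H$ is unbalanced contains edges of $\partial H$ in both directions. Only $o(L^{d-1})$ squares contain an unselected edge.

In any other unbalanced square, there is a selected $e_1$-edge within distance $\eta L+2$ of a facet normal to $e_2$. There are at most $C\eta L^{d-1}$ such edges. Hence $n\le(C\eta+o(1))L^{d-1}$ for every $\eta$, as required.

## IV. The case $p<L$

### A. Loss of the cubic core

No hydrophobic region can be much thicker than $p$. This holds for all configurations, whatever their energy.

**Lemma 5.** *Let $0<\epsilon<1$, and let $Q$ be a cube whose side $a$ is at least $p/(1-\epsilon)$ and is large in terms of $\epsilon$. Then $|Q\setminus H|\ge c\,\epsilon^{d+1}a^d$.*

*Proof.* Let $Q'$ be a central subcube of side $\lfloor\epsilon a/4\rfloor$. We may assume that at least half of $Q'$ is hydrophobic, since otherwise the bound holds already. Then at least $|Q'|/(2p)-1$ hydrophobic blocks, other than the first block of the chain, meet $Q'$.

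Each of them has an end within $p/2$ steps of $Q'$, and a hydrophilic block is attached there. Since

$$\frac p2+\frac{\epsilon a}4\le\frac a2-\frac{\epsilon a}4,$$

the nearest $\lfloor\min(p,\epsilon a/4)\rfloor\ge\epsilon p/8$ monomers of that hydrophilic block lie in $Q$. Each hydrophilic block is counted at most twice. Therefore

$$|Q\setminus H|\ge\frac{\epsilon}{16}\Big(\frac{|Q'|}2-p\Big).$$

As $p\le a$ and $d\ge2$, the claim follows. ∎

A cubic core has side asymptotic to $L$. If $\liminf p/L<1$, Lemma 5 rules it out along a subsequence. This completes the proof of (b).

### B. Short blocks

Let $p$ be even, with $p\to\infty$ and $p/L\to0$. Put $A=(2n)^{1/(d-1)}$. Then $A/p\to\infty$ and $L^{d-1}=o(n)$.

Fix $\epsilon>0$. Take for $\Omega$ a strip of thickness $w\ell\sim(1-\epsilon)p/2$ and length $Y\sim A$. Take for $Z$ a cube of side asymptotic to $A$. Then (7) holds with $\kappa=1/(1-\epsilon)$.

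The slab $\Omega\times Z$ has boundary asymptotic to $2A^{d-1}=4n$, and it holds $n'\sim(1-\epsilon)n$ periods. By (10) and (11),

$$\limsup\frac{E_0}{4n}\le1+\frac Cw+C\epsilon .$$

Let $w\to\infty$, and then $\epsilon\to0$. With Lemma 1, this gives $E_0\sim4n$.

Finally, in a ground state, let $U$ be the union of the clusters with fewer than $(1-\epsilon)(dp/2)^d$ sites. Applying (3) to each of them gives

$$|\partial U|\ge(1-\epsilon)^{-1/d}\,\frac{4|U|}p .$$

Adding Lemma 1 for $H\setminus U$, we obtain

$$E_0\ge4n-2+\big[(1-\epsilon)^{-1/d}-1\big]\frac{4|U|}p .$$

Hence $|U|=o(np)=o(V)$, which proves (d).

In particular, for $d=2$, almost all hydrophobic monomers belong to clusters of at least $(1-\epsilon)p$ blocks. The limit of 12 to 16 blocks per droplet proposed in [3] does not hold for ground states with long blocks.

## V. Conclusion

For even blocks, the ground state has a cubic core precisely when a block is asymptotically long enough to cross that cube. This gives $p_c=(N/2)^{1/d}$ in every dimension, including $d=2$. For $1\ll p\ll p_c$, the surface energy is asymptotically 4 per period, and a slab of thickness close to $p/2$ attains this value to leading order. For odd blocks, the energy of the cube is reached only when $p\gg p_c$.

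Some questions remain. We have not found the leading constant of $E_0$ when $p/L$ tends to a limit in $(0,1)$. Nor have we decided whether the exact ground states below $p_c$ are connected, since this can depend on lower order terms.

Our energy estimates concern zero temperature. At a fixed positive temperature, the loops have an entropy of order $N$, and the screening proposed in [3] may well shift the threshold. The configurations shown there near the planar threshold have $N=240$, for which $L\approx11$ and $0.06N\approx14$. Much longer chains would be needed to tell the two laws apart numerically.
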